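\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\QB}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{\textbf{Mean-field games with smooth dependence on past absorptions:\\
a short proof of existence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In a mean-field game with absorption, players are removed when
their states exit a given open set, and they interact through the
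sub-probability law of those who remain. Campi, Ghio and Livieri proved
that such games have relaxed and strict feedback solutions when the drift
and the costs grow linearly.

We give a short proof of their theorem by a fixed point argument on
densities with respect to Wiener measure. It needs no truncation, backward
SDE, martingale problem, mimicking theorem or regularity of the exit time.
The open set may be arbitrary and the data merely measurable in the state.
Moreover, the first of their two convexity assumptions already yields strict
solutions.\medskip

\noindent{\small\textbf{Key words and phrases:} mean-field game, absorbing
boundary, Girsanov density, relaxed control, feedback control.}\medskip

\noindent{\small\textbf{AMS subject classifications:} 91A16, 93E20, 60H10.}
\end{abstract}

\section{Introduction}

Mean-field games (MFGs), which go back to Lasry and Lions \cite{LL} and to
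Huang, Malham\'e and Caines \cite{HMC}, describe equilibria in large
populations of similar agents. Campi and Fischer \cite{CF} added an absorbing
boundary, so that agents may default or otherwise drop out. Campi, Ghio and
Livieri \cite{CGL} then let the data depend on the non-normalized law of the
survivors, hence on past absorptions, and allowed linear growth. This paper
is devoted to their main existence result, \cite[Theorem 3.1]{CGL}.\medskip

\noindent\textit{Motivation.}\quad The proof in \cite{CGL} has many stages.
The data are truncated, and each truncated game is solved by backward SDEs
(BSDEs) and a fixed point theorem. The resulting laws are shown to be tight,
with absolutely continuous limits. A limit is identified through a martingale
problem and proved optimal, which requires almost sure continuity of the exit
time. Finally the feedback form, lost in the limit, is restored by the
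mimicking theorem of \cite{BS}.

All of this except the fixed point can be avoided by keeping the state process
fixed and varying only its density. Controls are then in feedback form
throughout, and the exit time is a single random variable whose continuity
plays no role. Linear growth gives an entropy bound, which is enough for
compactness.\medskip

\noindent\textit{Main results.}\quad Theorem \ref{thm:main} contains
\cite[Theorem 3.1]{CGL} and weakens its hypotheses as follows.
\begin{itemize}
\item The set of non-absorbing states is any open set, the data are only
measurable in time and state, and the initial law needs only a second moment.
\item Strict solutions exist as soon as the Hamiltonian has convex sets of
minimizers. The running cost need not be convex in the control.
\end{itemize}
The proof rests on one object: the set of pairs (density, expected cost) that
a player can attain against a given population. This set is convex and weakly
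compact, and it depends continuously on the population, so Kakutani's theorem
applies. The results of \cite{CGL} on Markovian solutions, uniqueness and
$N$-player games are not revisited here.\medskip

\noindent\textit{Related literature.}\quad For a single controller, convexity
and closedness of the set of attainable densities are due to Bene\v{s}
\cite{Be} and to Duncan and Varaiya \cite{DV}. Lemma \ref{lem:att} is their
result with the cost as an extra coordinate. We prove it in full, using their
mixing argument for convexity and the concavity of the log-density for
closedness.

In MFG theory the closest work is that of Carmona and Lacker \cite{CL}. From
it we take the Girsanov formulation and the use of a weakly compact set of
densities; the convexity assumption on the minimizers is also theirs. They
assume a bounded drift and rely on the stability of BSDEs. Applying Kakutani's
theorem to the laws of optimal relaxed controls is the idea of Lacker
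\cite{La}, who reaches unbounded data by truncation. Later existence results
with absorption include \cite{BC} (common noise) and \cite{DLT} (linear
programming), both with bounded drift. Horst and Sato \cite{HS} extend
\cite{CL} to unbounded controls through quadratic BSDEs, under boundedness
conditions in the state.

The passage from relaxed to strict controls by measurable selection goes back
to Filippov \cite{Fi}. We verify his convexity condition in Lemma
\ref{lem:strict} by adapting Kakutani's proof of the minimax theorem
\cite{Ka}.\medskip

\noindent\textit{Structure of the paper.}\quad Section \ref{sec:prelim}
describes the game and compares our assumptions with those of \cite{CGL}.
Section \ref{sec:exist} states and proves the theorem. Appendix \ref{app}
lists the textbook results (T1)--(T4) that the proof uses.

\section{Preliminaries and assumptions}\label{sec:prelim}

\noindent\textit{Spaces of trajectories and measures.}\quad Let
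$\X\doteq C([0,T];\R^d)$, with the sup-norm and canonical process $X$. A map
on $[0,T]\times\X$ is called progressive if it is progressively measurable for
the filtration generated by $X$. Given an open set $\OO\subset\R^d$, put
\[
\tau^X\doteq\inf\{t\in[0,T]:X_t\notin\OO\},\qquad
\tau\doteq\tau^X\wedge T,\qquad
S_t\doteq1+\sup_{s\le t}|X_s|,
\]
with $\inf\emptyset=\infty$. We write $\PP(E)$ for the probability measures on
a Polish space $E$, with the weak topology, and $\PP_1(E)$ for those with a
finite first moment, with the 1-Wasserstein distance. Let
$\mathcal{M}_{\le1,1}$ be the set of sub-probability measures $\mu$ on $\R^d$
with $m(\mu)\doteq\int|x|\,\mu(dx)<\infty$. Each $\theta\in\PP_1(\X)$ induces a
measurable flow in $\mathcal{M}_{\le1,1}$, the flow of survivors
\[
\mu^\theta_t(\cdot)\doteq\theta(X_t\in\cdot\,,\ \tau^X>t),\qquad t\in[0,T].
\]

\noindent\textit{The data.}\quad We are given a set of actions $\Gamma$, an
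initial law $\nu\in\PP(\R^d)$, a matrix $\sigma\in\R^{d\times d}$ and functions
\[
(\bar b,\bar f):[0,T]\times\R^d\times\mathcal{M}_{\le1,1}\times\Gamma
\to\R^d\times[0,\infty),\qquad F:[0,T]\times\R^d\to[0,\infty).
\]
Let $\PB\in\PP(\X)$ be the law of $\xi+\sigma B$, where $B$ is a Wiener process
and $\xi\sim\nu$ is independent of $B$. The symbols $\E$ and $L^1$ refer to
$\PB$. We assume the following.
\begin{itemize}
\item[(A1)] $\Gamma\subset\R^d$ is non-empty and compact, $\sigma$ is
invertible, and $\int|x|^2\nu(dx)<\infty$.
\item[(A2)] For some constant $C$, both $|\bar b(t,x,\mu,u)|$ and
$\bar f(t,x,\mu,u)$ are at most $C(1+|x|+m(\mu))$, and $F(t,x)\le C(1+|x|)$.
\item[(A3)] $F$ is Borel. For $\theta$ ranging in
$\{\theta\in\PP_1(\X):\theta\ll\PB\}$, the function
$(\bar b,\bar f)(t,x,\mu^\theta_t,u)$ is Borel in $(t,x)$ and jointly
continuous in $(\theta,u)$.
\end{itemize}
One more assumption is needed for strict solutions only.
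\begin{itemize}
\item[(A4)] For all $(t,x,\theta,z)\in[0,T]\times\R^d\times\PP_1(\X)\times\R^d$,
the minimizers over $\Gamma$ of
\[
u\mapsto\bar f(t,x,\mu^\theta_t,u)+z\cdot\sigma^{-1}\bar b(t,x,\mu^\theta_t,u)
\]
form a convex set.
\end{itemize}

\noindent\textit{The mean-field dynamics.}\quad A \emph{relaxed feedback
control} is a progressive map $\lambda:[0,T]\times\X\to\PP(\Gamma)$. It is
\emph{strict} if $\lambda=\delta_u$ for a progressive $\Gamma$-valued map $u$,
and we then identify it with $u$. For a flow $\mu$ with
$\sup_tm(\mu_t)<\infty$, the state equation and the cost are
\begin{gather}
dX_t=\int_\Gamma\bar b(t,X_t,\mu_t,u)\,\lambda(t,X)(du)\,dt+\sigma\,dB_t,
\qquad X_0\sim\nu,\label{eq:sde}\\
J^\mu(\lambda)\doteq\E^{\QB}\Big[\int_0^\tau\!\!\int_\Gamma
\bar f(t,X_t,\mu_t,u)\,\lambda(t,X)(du)\,dt+F(\tau,X_\tau)\Big].\nonumber
\end{gather}
Here $\QB$ is the law of the weak solution of Eq.\eqref{eq:sde}, which exists
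and is unique by (T1). As in \cite{CGL}, $V^\mu$ is the infimum of $J^\mu$ over
strict feedback controls.

\begin{definition}[\textit{Feedback MFG solution}]\label{def:sol}
A pair $(\lambda,\mu)$ is a \emph{relaxed feedback solution} if
\begin{itemize}
\item[(i)] $\lambda$ minimizes $J^\mu$ over all relaxed feedback controls;
\item[(ii)] the law $\QB$ of the solution of Eq.\eqref{eq:sde} satisfies
$\mu^{\QB}_t=\mu_t$ for all $t\in[0,T]$.
\end{itemize}
It is a \emph{strict feedback solution} if, in addition, $\lambda$ is strict.
\end{definition}

\begin{rmk}\label{rem:compare}
Theorem 3.1 of \cite{CGL} asserts that a relaxed feedback solution exists under
Assumptions (H1)--(H8) and (C1) of that paper, and that a strict one exists if
the running cost is also convex in $u$ (their (C2)). Optimality there means
that the cost equals $V^\mu$, an equality included in Theorem \ref{thm:main}
below.

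Those hypotheses imply ours. Indeed, (A1) follows from (H5)--(H7), and (A2) is
the growth part of (H1)--(H2). Assumption (H3) says that $F$ is continuous and
that $(t,\varphi,\theta,u)\mapsto(\bar b,\bar f)(t,\varphi(t),\mu_t^\theta,u)$
is continuous at points with $\theta\ll\PB$. Taking constant paths $\varphi$
gives (A3). Finally, (C1) is (A4) for the data truncated at each of the levels
$K_n\nearrow\infty$. For fixed $(t,x,\theta)$ the data are bounded on $\Gamma$,
so the truncation is inactive for large $n$, and (A4) follows.
\end{rmk}

\noindent\textit{Stochastic exponentials.}\quad Under $\PB$, the process
$W\doteq\sigma^{-1}(X-X_0)$ is a Wiener process. Let $\|\cdot\|$ be the norm of
$L^2(dt\otimes\PB)$. For progressive $\R^d$-valued $\beta$ with
$\|\beta\|<\infty$, set
\[
Z_t(\beta)\doteq\exp\Big(\int_0^t\beta_s\cdot dW_s
-\frac12\int_0^t|\beta_s|^2ds\Big).
\]
The map $\beta\mapsto\log Z_T(\beta)$ is concave. By It\^o's isometry and the
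Cauchy--Schwarz inequality,
\begin{equation}\label{eq:log}
\E\,|\log Z_T(\beta)-\log Z_T(\beta')|
\le\|\beta-\beta'\|\big(1+\tfrac12\|\beta+\beta'\|\big).
\end{equation}
A continuous process adapted to the augmented filtration, such as $Z(\beta)$,
agrees $dt\otimes\PB$-a.e.\ with a progressive map (approximate it by step
processes). We use such a version whenever the process enters a control.

\section{Existence of solutions of the mean-field game}\label{sec:exist}

\begin{theorem}[\textit{Relaxed and strict feedback solutions}]\label{thm:main}
Under \textup{(A1)--(A3)} the MFG has a relaxed feedback solution
$(\lambda,\mu)$. If \textup{(A4)} holds as well, it also has a strict feedback
solution $(u,\mu)$ with the same flow, and $J^\mu(\lambda)=J^\mu(u)=V^\mu$.
\end{theorem}

By Remark \ref{rem:compare}, this contains \cite[Theorem 3.1]{CGL}. We assume
(A1)--(A3) from now on. We first choose the domain of the fixed point problem,
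then study what one player can attain, and conclude in Subsection
\ref{sub:final}.

\subsection{A compact set of densities}

We identify a probability density $\rho\in L^1$ with the measure
$\rho\,d\PB$. Let $M(t)\doteq2\,\E[S_T^2]\,e^{8C^2Tt}$, and consider a density
such that
\begin{equation}\label{eq:mom}
\E[\rho S_t^2]\le M(t),\qquad t\in[0,T].
\end{equation}
Then $m(\mu^\rho_t)\le M(t)^{1/2}$. For $q\in\PP(\Gamma)$, collect the drift
and the running cost in
\[
a^\rho(t,\varphi,q)\doteq\int_\Gamma(\sigma^{-1}\bar b,\bar f)
(t,\varphi(t),\mu^\rho_t,u)\,q(du)\in\R^d\times[0,\infty).
\]
This map is progressive in $(t,\varphi)$, and continuous and affine in $q$. By
(A2), $|a^\rho(t,X,q)|\le C_1S_t$ with $C_1$ independent of $\rho$. We call
$(\beta_t,c_t)\doteq a^\rho(t,X,\lambda(t,X))$ the \emph{coefficients} of
$(\rho,\lambda)$. By (T1), a player who uses $\lambda$ against the flow
$\mu^\rho$ obtains the density and the cost
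\[
D(\rho,\lambda)\doteq Z_T(\beta),\qquad
J(\rho,\lambda)\doteq J^{\mu^\rho}(\lambda)=\E[Z_T(\beta)\,G(c)],
\]
where $G(c)\doteq\int_0^\tau c_t\,dt+F(\tau,X_\tau)$. Note that $G$ is affine
and that $0\le G(c)\le C_2S_T$ with $C_2\doteq C_1T+C$. Finally, set
$R\doteq\frac12C_1^2\,T M(T)$ and
\[
\K\doteq\big\{\rho\in L^1:\ \rho\ge0,\ \E[\rho]=1,\
\E[\rho\log\rho]\le R,\ \rho\text{ satisfies Eq.\eqref{eq:mom}}\big\}.
\]
We give $\K$ the weak topology of $L^1$.

\begin{lemma}[\textit{Compactness and invariance}]\label{lem:K}\leavevmode
\begin{itemize}
\item[(i)] $\K$ is non-empty, convex, compact and metrizable. Convergence in
$\K$ implies convergence in $\PP_1(\X)$.
\item[(ii)] The family $\{S_T\rho:\rho\in\K\}$ is uniformly integrable.
\item[(iii)] $D(\rho,\lambda)\in\K$ for every $\rho\in\K$ and every $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $\K$ contains $1$ and is convex. It is norm closed by Fatou's
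lemma and uniformly integrable by the entropy bound, hence weakly compact by
(T2). It injects continuously into $\PP(\X)$, so it is homeomorphic to its
image and therefore metrizable. Weak convergence of laws with bounded second
moments implies 1-Wasserstein convergence.

(ii) For any event $H$ we have
$\E[S_T\rho\mathbf 1_H]^2\le M(T)\,\E[\rho\mathbf 1_H]$, and $\K$ is uniformly
integrable.

(iii) Let $Z\doteq D(\rho,\lambda)=Z_T(\beta)$ and $d\QB\doteq Z\,d\PB$. Under
$\QB$ the process $X^0\doteq X-\int_0^\cdot\sigma\beta_s\,ds$ has law $\PB$,
and by (A2)
\[
S_t\le1+\sup_{s\le T}|X^0_s|+C\int_0^t\big(S_s+M(s)^{1/2}\big)ds .
\]
Gr\"onwall's lemma, applied pathwise, shows that $y(t)\doteq\E^\QB[S_t^2]$ is
bounded. Squaring and taking expectations, we get
\[
y(t)\le M(0)+4C^2T\int_0^t(y+M)(s)\,ds=M(t)+4C^2T\int_0^t(y-M)(s)\,ds ,
\]
so $y\le M$ by Gr\"onwall's lemma again. Since $W-\int_0^\cdot\beta_s\,ds$ is
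a $\QB$-Wiener process and $|\beta_t|\le C_1S_t$, it follows that
$\E[Z\log Z]=\frac12\E^\QB\int_0^T|\beta_t|^2dt\le R$.
\end{proof}

\subsection{Attainable densities and costs}

\begin{lemma}[\textit{The attainable set}]\label{lem:att}
For each $\rho\in\K$, the set
\[
\A(\rho)\doteq\big\{(D(\rho,\lambda),J(\rho,\lambda)):
\lambda\text{ a relaxed feedback control}\big\}
\]
is convex and weakly compact in $L^1\times\R$.
\end{lemma}

\begin{proof}
\textit{Step 1: convexity.}\quad Let $(\beta^i,c^i)$ be the coefficients of
$(\rho,\lambda^i)$, $i=1,2$, and let $p\in(0,1)$. Define
\[
Y_t\doteq pZ_t(\beta^1)+(1-p)Z_t(\beta^2),\qquad
\pi_t\doteq pZ_t(\beta^1)/Y_t,\qquad
\lambda\doteq\pi\lambda^1+(1-\pi)\lambda^2 .
\]
The coefficients $(\beta,c)$ of $(\rho,\lambda)$ satisfy
\begin{equation}\label{eq:mix}
Y_t\,(\beta_t,c_t)=pZ_t(\beta^1)\,(\beta^1_t,c^1_t)
+(1-p)Z_t(\beta^2)\,(\beta^2_t,c^2_t).
\end{equation}
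Hence $dY_t=Y_t\beta_t\cdot dW_t$ with $Y_0=1$, that is, $Y=Z(\beta)$. Since
$Y$ is a martingale and $\tau$ is a stopping time,
$J(\rho,\lambda)=\E[\int_0^\tau Y_tc_t\,dt+Y_TF(\tau,X_\tau)]$. The analogous
formula holds for $\lambda^1$ and $\lambda^2$, so Eq.\eqref{eq:mix} gives
$J(\rho,\lambda)=pJ(\rho,\lambda^1)+(1-p)J(\rho,\lambda^2)$.

\textit{Step 2: compactness.}\quad The convex set $\A(\rho)$ lies in the weakly
compact set $\K\times[0,C_2M(T)^{1/2}]$, so by (T2) it suffices to show that it
is norm closed. Let $(\rho,\lambda^n)$ have coefficients $(\beta^n,c^n)$, and
suppose that $Z_T(\beta^n)\to\zeta$ in $L^1$ and $J(\rho,\lambda^n)\to j$. Then
$\zeta\in\K$, and along a subsequence $Z_T(\beta^n)\to\zeta$ almost surely.

The coefficients are bounded in $L^2(dt\otimes\PB)$. By (T2) there are finite
convex combinations $(\tilde\beta^n,\tilde c^n)$ of
$\{(\beta^k,c^k):k\ge n\}$ that converge, in this space and almost everywhere,
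to a progressive pair $(\beta,c)$. For almost every $(t,\varphi)$ the limit
belongs to the compact convex set $a^\rho(t,\varphi,\PP(\Gamma))$. By (T3),
choose a progressive minimizer $\lambda(t,\varphi)$ of
$q\mapsto|a^\rho(t,\varphi,q)-(\beta_t,c_t)(\varphi)|$. Then $(\rho,\lambda)$
has coefficients $(\beta,c)$ up to a null set.

We claim that $\lambda$ attains $(\zeta,j)$. Concavity of $\log Z_T$ gives
\[
Z_T(\tilde\beta^n)\ge\inf_{k\ge n}Z_T(\beta^k)\qquad\text{a.s.}
\]
The left side tends to $Z_T(\beta)$ in probability by Eq.\eqref{eq:log}, and
the right side tends to $\zeta$. Thus $Z_T(\beta)\ge\zeta$. Both have
expectation one, so $D(\rho,\lambda)=Z_T(\beta)=\zeta$.

As for the cost, Lemma \ref{lem:K}(ii) gives
$\E[S_T|Z_T(\beta^n)-\zeta|]\to0$, whence $\E[\zeta G(c^n)]\to j$. Since $G$ is
affine, $\E[\zeta G(\tilde c^n)]\to j$ too. Dominated convergence, with the
bound $C_2S_T\zeta$, yields $J(\rho,\lambda)=\E[\zeta G(c)]=j$.
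\end{proof}

\begin{lemma}[\textit{Continuity in the population}]\label{lem:cont}
If $\rho_n\to\rho$ in $\K$, then
\[
\sup_\lambda\Big(\E|D(\rho_n,\lambda)-D(\rho,\lambda)|
+|J(\rho_n,\lambda)-J(\rho,\lambda)|\Big)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:K}(i), (A3) and the compactness of $\Gamma$,
\[
\Delta_n(t,\varphi)\doteq\max_{u\in\Gamma}
|a^{\rho_n}(t,\varphi,\delta_u)-a^\rho(t,\varphi,\delta_u)|\longrightarrow0
\]
for every $(t,\varphi)$. As $\Delta_n\le2C_1S_T$, we have $\|\Delta_n\|\to0$.

Take any sequence of controls $\lambda^n$. Let $(Z_n,G_n)$ and $(Z_n',G_n')$ be
the values of $(Z_T(\beta),G(c))$ for $(\rho_n,\lambda^n)$ and
$(\rho,\lambda^n)$, respectively. The two pairs of coefficients differ by at
most $\Delta_n$. Hence $G_n-G_n'\to0$ and, by Eq.\eqref{eq:log},
$Z_n/Z_n'\to1$ in probability. Since $\E[Z_n']=1$ and $G_n,G_n'\le C_2S_T$, both
$Z_n-Z_n'$ and $Z_nG_n-Z_n'G_n'$ tend to zero in probability. They are uniformly
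integrable by Lemma \ref{lem:K}(ii)--(iii), so they tend to zero in $L^1$.
\end{proof}

\subsection{Existence of solutions}\label{sub:final}

For strict solutions we need one finite-dimensional fact.

\begin{lemma}[\textit{From mixed to pure actions}]\label{lem:strict}
Let $(v,\ell):\Gamma\to\R^d\times\R$ be continuous. Suppose that, for every
$z\in\R^d$, the set $U(z)$ of minimizers of $\ell+z\cdot v$ over $\Gamma$ is
convex. Then for every $q\in\PP(\Gamma)$ there is $u\in\Gamma$ with
$v(u)=\int v\,dq$ and $\ell(u)\le\int\ell\,dq$.
\end{lemma}

\begin{proof}
Subtracting a constant from $v$ does not change $U$, so assume $\int v\,dq=0$.
Extend $v$ continuously to the convex hull $\hat\Gamma$ of $\Gamma$ by Tietze's
theorem, and let $B_r\doteq\{z\in\R^d:|z|\le r\}$. On the compact convex set
$B_r\times\hat\Gamma$, the correspondence
\[
(z,u)\longmapsto\Big(\operatorname*{arg\,max}_{z'\in B_r}z'\cdot v(u)\Big)
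\times U(z)
\]
has a closed graph and non-empty convex values. By (T4) it has a fixed point
$(z_r,u_r)$. Then $u_r\in U(z_r)\subset\Gamma$ and
\[
\ell(u_r)+r|v(u_r)|=\ell(u_r)+z_r\cdot v(u_r)
\le\int(\ell+z_r\cdot v)\,dq=\int\ell\,dq .
\]
As $\ell$ is bounded, any limit point $u$ of $u_r$ as $r\to\infty$ has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Relaxed solution.}\quad For $\rho\in\K$ set
\[
J_*(\rho)\doteq\inf_\lambda J(\rho,\lambda),\qquad
\Phi(\rho)\doteq\{\zeta:(\zeta,J_*(\rho))\in\A(\rho)\}.
\]
By Lemmas \ref{lem:K}(iii) and \ref{lem:att}, $\Phi(\rho)$ is a non-empty
convex subset of $\K$. We check that the graph of $\Phi$ is closed; sequences
suffice because $\K$ is metrizable. Let $\rho_n\to\rho$ and
$D(\rho_n,\lambda^n)\to\zeta$ in $\K$, with $J(\rho_n,\lambda^n)=J_*(\rho_n)$.
Lemma \ref{lem:cont} gives first $J_*(\rho_n)\to J_*(\rho)$, and then
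\[
\big(D(\rho,\lambda^n),J(\rho,\lambda^n)\big)\longrightarrow
\big(\zeta,J_*(\rho)\big)\qquad\text{weakly in }L^1\times\R .
\]
Since $\A(\rho)$ is weakly closed, $\zeta\in\Phi(\rho)$.

By (T4) there is $\rho\in\Phi(\rho)$. In other words, some $\lambda$ satisfies
$J(\rho,\lambda)=J_*(\rho)$ and $D(\rho,\lambda)=\rho$. These are conditions
(i) and (ii) of Definition \ref{def:sol} for $\mu\doteq\mu^\rho$.

\textit{Strict solution.}\quad Assume (A4), and let $(\beta,c)$ be the
coefficients of $(\rho,\lambda)$. For each $(t,\varphi)$, Lemma
\ref{lem:strict} with $q=\lambda(t,\varphi)$ shows that the function
\[
u\mapsto\big|\sigma^{-1}\bar b(t,\varphi(t),\mu_t,u)-\beta_t(\varphi)\big|
+\big(\bar f(t,\varphi(t),\mu_t,u)-c_t(\varphi)\big)^+
\]
has minimum zero on $\Gamma$. By (T3) it has a progressive minimizer
$u(t,\varphi)$. This strict control has the same drift as $\lambda$ and no
larger running cost, so $D(\rho,u)=\rho$ and $J^\mu(u)\le J^\mu(\lambda)$.
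Optimality of $\lambda$ gives $J^\mu(\lambda)\le V^\mu\le J^\mu(u)$. The three
numbers therefore coincide, and $(u,\mu)$ is a strict feedback solution.
\end{proof}

\begin{rmk}
In \cite{CGL}, strict solutions are obtained from Filippov's condition that
$\{(\bar b(u),r):u\in\Gamma,\ r\ge\bar f(u)\}$ be convex, the other arguments
being fixed. That condition is identified there with (C2), but (C2) alone does
not imply it: take $\Gamma=[0,1]$, $\bar b(u)=u^2$ and $\bar f(u)=u$. Lemma
\ref{lem:strict} derives it from (C1) instead. So the theorem of \cite{CGL}
holds as stated, and (C2) can be dropped from it.
\end{rmk}

\appendix
\section{Appendix}\label{app}

These are the standard results invoked above.

\begin{itemize}
\item[(T1)] \textit{Girsanov's theorem under linear growth.} Let $\beta$ be
progressive, with $|\beta_t|\le\kappa S_t$ for a constant $\kappa$. Then
$Z(\beta)$ is a $\PB$-martingale. Under $d\QB\doteq Z_T(\beta)\,d\PB$, the
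process $W-\int_0^\cdot\beta_s\,ds$ is a Wiener process independent of
$X_0\sim\nu$. Moreover, $\QB$ is the law of every weak solution of
$dX_t=\sigma\beta_t(X)\,dt+\sigma\,dB_t$, $X_0\sim\nu$. See
\cite[Corollary 3.5.16 and Section 5.3.B]{KS} and \cite[Section 7.2]{LS}; a
random initial state is handled by conditioning on $X_0$.

\item[(T2)] \textit{Dunford--Pettis and Mazur.} A uniformly integrable subset
of $L^1$ is relatively weakly compact. A norm closed convex subset of a Banach
space is weakly closed. Consequently, for a bounded sequence $(x_n)$ in a
Hilbert space, there are finite convex combinations $\tilde x_n$ of
$\{x_k:k\ge n\}$ that converge in norm. See \cite[Chapters 3 and 4]{Br}.

\item[(T3)] \textit{Measurable minimizers.} Let $\Omega$ be a measurable space
and $E$ a non-empty compact metric space. If $g:\Omega\times E\to\R$ is
measurable in the first variable and continuous in the second, there is a
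measurable $e:\Omega\to E$ with $g(\omega,e(\omega))=\min_Eg(\omega,\cdot)$ for
all $\omega$. See \cite[Theorem 18.19]{AB}. We apply this to $[0,T]\times\X$
with the progressive $\sigma$-algebra.

\item[(T4)] \textit{Kakutani--Fan--Glicksberg.} Let $K$ be a non-empty compact
convex subset of a locally convex Hausdorff space. A correspondence from $K$ to
itself with a closed graph and non-empty convex values has a fixed point. See
\cite[Corollary 17.55]{AB}.
\end{itemize}

\end{document}
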